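\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Logarithmic equivalence of real and complex\\ Severi degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound from below the number of real plane curves of degree $d$ with $\delta$ nodes through an arbitrary generic configuration of $d(d+3)/2-\delta$ real points. For an absolute constant $c>0$ and all $\delta\le cd^2/\log^2d$, there are at least $(cd^2/(\delta\log^2d))^\delta$ such curves with only hyperbolic nodes. Hence the real and complex counts are logarithmically equivalent, uniformly in the configuration and in $\delta\le d^{2-\eta}$, for every $\eta>0$. If $\delta\le(\frac12-\eta)d\log d/\log\log d$, almost all of these real curves are irreducible.
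\end{abstract}

\tableofcontents

\section{Introduction}

The Severi degree $N^{d,\delta}$ is the number of complex plane curves of degree $d$ with $\delta$ nodes, possibly reducible, passing through $d(d+3)/2-\delta$ generic points (see \cite{CH}). When the points are real, one asks how many of these curves must be real, wherever the points lie. For irreducible rational curves, Welschinger \cite{We} found a signed count that is independent of the points. Itenberg, Kharlamov and Shustin \cite{IKS1,IKS2} proved that it is positive and logarithmically equivalent to the complex count. For $\delta=1$, a lower bound comes from the Euler characteristic of a pencil (see \cite{DK} for cubics).

For plane curves of positive genus, Welschinger's count depends on the points \cite[Section 3]{IKS1}. Invariance survives near the tropical limit \cite{Mi,IKS3,SS}, but this gives bounds only for those special configurations. Shustin's higher genus invariants \cite{Sh} require a surface with disconnected real part, so they do not apply to the plane.

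Our {\bf main goal} is to prove logarithmic equivalence for Severi degrees, for all generic real configurations. Let $H^{d,\delta}(\bw)$ be the number of real $\delta$-nodal curves of degree $d$ through $\bw$ whose nodes are all {\it hyperbolic}, that is, real with two real branches. For a generic configuration $\bw$ of real points, the {\bf main results} are
\begin{itemize}
\item the inequality
$$H^{d,\delta}(\bw)\ge\left(\frac{c\,d^2}{\delta\log^2d}\right)^{\delta},\qquad 1\le\delta\le\frac{c\,d^2}{\log^2d}\ ,$$
with an absolute constant $c>0$ (Theorem \ref{tmain} in Section \ref{sres}, which also allows pairs of conjugate points);
\item the equivalence $\log H^{d,\delta}(\bw)\sim\log N^{d,\delta}$ as $d\to\infty$, uniformly in $\bw$ and in $1\le\delta\le d^{2-\eta}$ (Corollary \ref{cor});
\item the same equivalence for irreducible curves, and in particular their existence, when $\delta\le(\frac12-\eta)d\log d/\log\log d$ and $d$ is large (Theorem \ref{tirr}).
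\end{itemize}

The proof has two parts.
\begin{itemize}
\item We give a real nodal curve a weight in $\Z/2$ by smoothing its nodes one at a time. Each step uses its own group of points of $\bw$. An analysis of degenerations in one-parameter families shows that the total weight is $1$, up to explicit error terms. Sums over smoothings of crossings come from Goldman \cite{Go} and Turaev \cite{Tu}, and our check of the local moves follows the one for the Kauffman bracket \cite{Ka}. The induction over hemispheres is that of Fan's proof of the Borsuk--Ulam theorem \cite{Fan}.
\item We then vary the distribution of the points among the groups and apply the odd box argument of Alon, Bohman, Holzman and Kleitman \cite{ABHK}. This removes the error terms. It also shows that any $\delta$ points of $\bw$, outside a small fixed subset, lie close to the nodes of some real solution, distance being measured along the curve. One curve can serve only a few sets of $\delta$ points, so there are many curves.
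\end{itemize}

We do not treat $\delta$ comparable with $d^2$, which includes curves of fixed positive genus. For $\delta\le d^{2-\eta}$ beyond the range of the third result, we prove only that almost all of our curves have one component carrying almost all the nodes. The existence of irreducible solutions there is not settled here.

\section{Nodal curves and their diagrams}

\subsection{Severi varieties}

Let $V_t$ be the set of reduced complex plane curves of degree $d$ with exactly $t$ singular points, all of them nodes. Let $\overline V_t$ be its closure in the space of all curves of degree $d$.

\begin{lemma}[\cite{Ha} and \cite{DH}, Theorem 1.4]\label{lsev}
(1) The variety $V_t$ is smooth of codimension $t$. Near $C\in V_t$ the discriminant is a normal crossing divisor with one branch for each node, and the nodes can be smoothed independently.

(2) Outside a subset of codimension at least two in $\overline V_t$, every curve of $\overline V_t\setminus V_t$ is reduced, and its singularities are either $t+1$ nodes, or $t-1$ nodes and an ordinary cusp, or $t-2$ nodes and an ordinary tacnode, or $t-3$ nodes and an ordinary triple point.
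\end{lemma}

We use (2) also for components of $V_t$ formed by reducible curves. This case follows from the irreducible one: move the components of the curve independently by projective transformations and apply Kleiman's transversality theorem \cite{Kl}. If a tangency or a triple point between components is imposed, use the transformations fixing the corresponding flag or point. Coincidence of two components has codimension at least two.

The linear system of curves through $d(d+3)/2-t$ generic points meets $\overline V_t$ transversally, in $N^{d,t}$ points of $V_t$. The classical method of polars bounds this number.

\begin{lemma}\label{lupper}
We have $N^{d,t}\le\binom{3(d-1)^2}{t}$.
\end{lemma}

{\bf Proof.} We may assume $t\ge1$ and $N^{d,t}>0$. Let $f$ be the restriction of the discriminant, which has degree $M=3(d-1)^2$, to an affine chart of the linear system containing all the solutions. At each solution, the initial form of $f$ is a product $u_1\cdots u_t$ of independent linear forms. Take a generic constant vector field $v$, and rescale so that $v(u_i)=1$. The initial forms of $f,vf,\dots,v^{t-1}f$ are then nonzero multiples of the elementary symmetric polynomials in $u_1,\dots,u_t$, whose only common zero is the origin. So each solution is an isolated common zero of $f,vf,\dots,v^{t-1}f$ of multiplicity $t!$. B\'ezout's theorem gives $t!\,N^{d,t}\le M(M-1)\cdots(M-t+1)$.
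\proofend

\subsection{Linear sections of dimension zero and one}\label{slin}

Fix $\delta\ge1$ and a conjugation-invariant configuration $\bw$ of $n=d(d+3)/2-\delta$ points. We assume that $\bw$ is {\it generic}, meaning that it lies in a suitable nonempty Zariski open subset of $(\PP^2)^n$. Choose further generic real points $z_1,\dots,z_\delta$. For $0\le t\le\delta$, let $L_t$ be the $t$-dimensional linear system of curves of degree $d$ through the {\it assigned points} $\bw\cup\{z_{t+1},\dots,z_\delta\}$.

\begin{lemma}\label{ldeg}
(1) The intersection $\overline V_t\cap L_t$ is transversal. It consists of curves of $V_t$ that are nonsingular at the assigned points and, if $t\ge1$, do not contain $z_t$.

(2) For $t<\delta$, the set $\Gamma_t=\overline V_t\cap L_{t+1}$ is a curve. A member $C$ of $\Gamma_t$ either belongs to $V_t$ and is nonsingular at $\bw$, or is of one of the following types:
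\begin{enumerate}
\item[(2i)] $C$ has $t+1$ nodes;
\item[(2ii)] $C$ has a cusp or a tacnode, as in Lemma \ref{lsev}(2);
\item[(2iii)] $C$ has a triple point, as in Lemma \ref{lsev}(2);
\item[(2iv)] $C\in V_t$, and exactly one of its nodes is at an assigned point, this point $p$ being in $\bw$.
\end{enumerate}
In the first three cases $C$ is nonsingular at $\bw$. In the last case, the curves of $V_t$ through the assigned points other than $p$ form a smooth surface near $C$, and the position of that node maps this surface locally isomorphically to the plane.
\end{lemma}

{\bf Proof.} Each generic point condition lowers the dimension of a family of curves by one. Requiring a singular point at a generic point lowers the dimension of a family of reduced curves by at least two. With Lemma \ref{lsev}, this gives the list. For transversality, apply generic smoothness to the evaluation map on the variety of curves of $V_t$ with marked nonsingular points. For the last assertion, do the same with one marked node.
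\proofend

Let $\cC_t$ be the set of real curves in $V_t\cap L_t$ with only hyperbolic nodes. Then $|\cC_0|=1$ and $|\cC_\delta|=H^{d,\delta}(\bw)$.

\subsection{Diagrams and colourings}\label{sdiag}

The real points of $\bw$ are called {\it marked points}. We order them linearly and fix a lift of each to the oriented double cover $S^2$ of $\R P^2$, denoted by the same letter. We also fix lifts of the $z_t$.

A {\it diagram} $D$ is a finite union of immersed circles in $\R P^2$, called {\it loops}, which contains all the marked points and whose only singularities are transversal double points, called {\it crossings}. No crossing may be a marked point. Diagrams are considered up to isotopies of $\R P^2$, which carry along the marked points and their lifts. A loop is {\it two-sided} if it is contractible, and {\it one-sided} otherwise. Any two one-sided loops intersect.

A {\it colouring} of a union of loops is a locally constant $\Z/2$-valued function on the complement of its preimage in $S^2$, which changes value across every arc of that preimage. There are exactly two colourings. A {\it signed diagram} is a diagram $D$ with a colouring $\sigma$ of $D$. A real form $F$ defining a curve with only hyperbolic nodes, passing through $\bw$ and nonsingular there, gives a signed diagram: $D$ is the real zero set, and $\sigma=1$ where $F<0$.

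A crossing $x$ of $D$ can be smoothed in two ways inside a small disc without marked points. We call the results $D_x^+$ and $D_x^-$, in either order. Each inherits the colouring that equals $\sigma$ outside the preimage of the disc.

We need distinguished colourings of single loops.

If $\alpha$ is two-sided, lift it to a closed curve in $S^2$, and let $g$ be a chessboard colouring of the complement of this one curve. Put $y_\alpha(u)=g(u)+g(-u)$. This colouring of $\alpha$ depends neither on the lift nor on $g$. If $\alpha$ lies in a disc, then $y_\alpha=0$ outside the preimage of the disc.

Now let $\alpha$ be one-sided, with two chosen marked points $p<p'$ on it. The preimage of $\alpha$ is a single closed curve. Orient it so that $p,p',-p,-p'$ occur in this cyclic order. Let $\omega$ be an integer-valued function on its complement that increases by $1$ when the curve is crossed from right to left. The antipodal map preserves the orientation of the curve and reverses that of $S^2$, so $\omega(u)+\omega(-u)$ is constant. The constant is odd, since $\alpha$ is one-sided. Normalize $\omega$ so that the constant is $1$, and put $y_\alpha=\omega\bmod2$. This colouring does not change when $p$ or $p'$ slides along $\alpha$ through a crossing.

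\section{Weighted count of real nodal curves}

All weights, and all identities between them, are taken in $\Z/2$.

\subsection{Probes}\label{sprobe}

A {\it probe} is a triple $(q,A,R)$, where $q$ is a marked point and $A,R$ are disjoint, possibly empty, sets of marked points not containing $q$. Fix a probe and a signed diagram $(D,\sigma)$. A loop is {\it rich} if it contains at least two points of $R$. It is {\it bad} if it is one-sided and not rich, and {\it good} otherwise. Each good loop $\alpha$ has a colouring $y_\alpha$ from Section \ref{sdiag}; in the one-sided case we use the two smallest points of $R\cap\alpha$.

For a point $p\in\{q\}\cup A$ on a loop $\alpha$, define $h(p)$ as follows.
\begin{itemize}
\item If $\alpha$ is rich, the first points of $R$ met along $\alpha$ in the two directions from $p$ are distinct. Orient $\alpha$ at $p$ towards the larger one. Let $h(p)$ be the value of $\sigma$ immediately to the left of $p$.
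\item If $\alpha$ is two-sided and not rich, let $h(p)$ be the value of $\sigma$ next to $p$ on the side where $y_\alpha=0$.
\item If $\alpha$ is bad, let $h(p)=\sum_\beta y_\beta(p)$, summed over all good loops $\beta$.
\end{itemize}

Put $p_0=q$, and let $p_1<p_2<\cdots$ be the points of $A$. {\it Inspect} $p_0,p_1,\dots$ in turn, stopping after the first point that lies on a good loop, or when the list ends. Define
$$\eps(D,\sigma)=\sum_{p\ \text{inspected}}h(p)\ .$$
Put $\nu(D)=1$ if all points of the list lie on bad loops, and $\nu(D)=0$ otherwise.

Given a crossing $x$ and a marked point $p$, we can place $p$ on each of the four half-branches at $x$, close to $x$ and with nearby lifts, leaving everything else unchanged. A function of signed diagrams satisfies the {\it four-term relation} if its values on any four diagrams obtained in this way sum to zero.

\begin{lemma}\label{lprobe}
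(1) We have $\eps(D,\sigma+1)=\eps(D,\sigma)+1+\nu(D)$.

(2) Suppose that two signed diagrams coincide outside a disc $U$ without marked points, and that their arcs in $U$ join the same pairs of points of $\partial U$. Loops contained in $U$ may differ arbitrarily. Then $\eps$ takes the same value on both.

(3) The function $\eps$ satisfies the four-term relation.
\end{lemma}

{\bf Proof.} (1) If $\nu=0$, exactly one summand of $\eps$ involves $\sigma$. If $\nu=1$, none does.

(2) The loops not contained in $U$ correspond bijectively. Corresponding loops have the same lifts outside the preimage of $U$, and the same marked points in the same cyclic order. The complement of the preimage of $U$ is connected, so their colourings $y_\alpha$ agree there. The colourings of loops contained in $U$ vanish there. Hence the inspected points and the values $h(p)$ are the same.

(3) Sliding a point of $R$ along a branch through $x$ changes none of the data above, so the four values are equal in pairs. Points outside the probe play no role.

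It remains to move a point $p_i$. Let $b(p)=1$ if $p$ is on a bad loop, and $b(p)=0$ otherwise. Then $\eps=\sum_jh(p_j)\prod_{k<j}b(p_k)$. As a function of the position of $p_i$, this is a linear combination of $1$, $b(p_i)$ and $h(p_i)$. The first two are constant along each branch. So it suffices to show that $h$ has equal jumps along the two branches at $x$.

If both branches belong to one loop, both jumps are $1$ when the loop is rich. They are both $0$ when it is two-sided and not rich, since $\sigma$ has equal values on the two opposite quadrants where $y_\alpha=0$. They are also both $0$ when it is bad.

If the branches belong to different loops, the jump along a good loop is $1$. The jump along a bad loop is $1$ exactly when the other loop is good. So the jumps are both $0$ if both loops are bad, and both $1$ otherwise.
\proofend

\subsection{Weights of diagrams}

Fix probes $(q_s,A_s,R_s)$, $1\le s\le\delta$, such that the sets $\{q_s\}\cup A_s\cup R_s$ are pairwise disjoint. We call such probes {\it disjoint}, and write $\eps_s,\nu_s$ for their functions. The {\it weight} $\ell_t(D)$ of a signed diagram with $t\le\delta$ crossings is defined by
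\begin{equation}\label{eweight}
\ell_0=1,\qquad \lambda_{t-1}=\eps_t\,\ell_{t-1},\qquad \ell_t(D)=\sum_x\big(\lambda_{t-1}(D_x^+)+\lambda_{t-1}(D_x^-)\big)\ ,
\end{equation}
where $x$ runs over the crossings of $D$.

A {\it chain} for $D$ is an ordering $x_1,\dots,x_t$ of its crossings with a choice of smoothing at each. It gives signed diagrams $D=D_t,D_{t-1},\dots,D_0$, where $D_{s-1}$ is obtained from $D_s$ by smoothing $x_s$.

\begin{lemma}\label{lchain}
We have
\begin{equation}\label{echain}
\ell_t(D)=\sum_{\text{\rm chains}}\ \prod_{s=1}^t\eps_s(D_{s-1})=\sum_{\text{\rm chains}}\ \prod_{s=1}^t\kappa_s,\qquad \kappa_s=\eps_s(D_{s-1})+\eps_s(D_s)\ .
\end{equation}
\end{lemma}

{\bf Proof.} The first formula is (\ref{eweight}) iterated. Next, $\sum_{x,\pm}\ell_{t-1}(D_x^\pm)=0$. For $t=1$ this reads $1+1=0$. For $t>1$, expand once more by (\ref{eweight}): each smoothing of two crossings occurs twice. We may therefore replace $\eps_t(D_x^\pm)$ by $\eps_t(D_x^\pm)+\eps_t(D)$ in (\ref{eweight}), and the second formula follows by induction.
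\proofend

\begin{lemma}\label{lmoves}
The functions $\ell_t$ and $\lambda_t$ have the following properties. In (1)--(3), the figure described lies in a disc containing no marked points and no other part of the diagram.
\begin{enumerate}
\item[(1)] They do not change when a small oval is added.
\item[(2)] They vanish if the diagram has a curl (an arc with one self-crossing) or a bigon (two simple arcs crossing twice, as after a second Reidemeister move).
\item[(3)] They do not change when an arc is moved across the crossing of two other arcs.
\item[(4)] They satisfy the four-term relation.
\end{enumerate}
\end{lemma}

{\bf Proof.} We prove (1)--(3) by induction on $t$. By Lemma \ref{lprobe}(2), it is enough to treat $\ell_t$. The induction hypothesis applies to the terms of (\ref{eweight}) with $x$ outside the disc. This proves (1), and leaves only the crossings inside the disc in (2) and (3).

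The two smoothings of a curl differ by a small oval, so they cancel by (1). At each vertex of a bigon, one smoothing leaves a curl and contributes zero. The other smoothings at the two vertices give isotopic signed diagrams and cancel. This proves (2).

For (3), number the ends of the arcs cyclically, so that the arcs are $14$, $25$ and $36$. Consider the crossing of $14$ and $25$. The smoothing that joins $1$ to $2$ and $4$ to $5$ creates a bigon with $36$, both before and after the move. The other smoothing gives two disjoint arcs, each crossing $36$ once, and this is the same diagram before and after the move. The other two crossings are treated alike.

For (4), use the first formula in (\ref{echain}), multiplied by $\eps_{t+1}(D_t)$ in the case of $\lambda_t$. Fix a chain. Since the probes are disjoint, at most one factor $\eps_s(D_{s-1})$ depends on the moving point. If the crossing in question is present in $D_{s-1}$, apply Lemma \ref{lprobe}(3). If it has been smoothed, the four positions are isotopic in pairs.
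\proofend

\subsection{Statement of the results}\label{sres}

For $C\in\cC_t$, choose a real equation $F_C$, with $F_C(z_t)>0$ if $t\ge1$. We write a form in place of its signed diagram.

\begin{theorem}\label{trec}
For any disjoint probes and any $0\le t<\delta$,
$$\sum_{C\in\cC_{t+1}}\ell_{t+1}(F_C)=\sum_{C\in\cC_t}\big(\lambda_t(F_C)+\lambda_t(-F_C)\big)\ .$$
\end{theorem}

\begin{example}
Take conics through real points $p_1,\dots,p_4$, with $\delta=1$ and the probe $(p_1,\emptyset,\{p_2,p_3\})$. The right-hand side is $1$. Of the three pairs of lines, only $p_1p_4\cup p_2p_3$ has weight $1$.
\end{example}

Theorem \ref{trec} is proved in Section \ref{sproof}. In Section \ref{sbounds} we derive from it our main theorem.

\begin{theorem}\label{tmain}
There is an absolute constant $c>0$ with the following property. Let $d\ge3$, and let $\bw$ be a generic conjugation-invariant configuration of $d(d+3)/2-\delta$ points, exactly $r$ of which are real. If $1\le\delta\le cr/\log^2d$, then
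$$H^{d,\delta}(\bw)\ge\left(\frac{c\,r}{\delta\log^2d}\right)^\delta\ .$$
\end{theorem}

\begin{corollary}\label{cor}
Let $d\to\infty$, and let $\delta\ge1$ vary so that $\log(d^2/\delta)/\log\log d\to\infty$. This holds, for example, if $\delta\le d^{2-\eta}$ with $\eta>0$ fixed. Then, uniformly over generic configurations $\bw$ of real points,
$$\log H^{d,\delta}(\bw)\sim\log N^{d,\delta}\sim\delta\log(d^2/\delta)\ .$$
The same holds for the number of all real $\delta$-nodal curves through $\bw$.
\end{corollary}

{\bf Proof.} For large $d$ we have $r=n\ge d^2/4$. Theorem \ref{tmain} and Lemma \ref{lupper} place all three numbers between $(cd^2/(4\delta\log^2d))^\delta$ and $(9d^2/\delta)^\delta$.
\proofend

\begin{theorem}\label{tirr}
Fix $0<\eta<\frac12$ and $0<\theta<1$. Let $\bw$ be a generic configuration of real points, and consider the curves counted by $H^{d,\delta}(\bw)$.

(1) If $d$ is large enough in terms of $\eta$, and $1\le\delta\le(\frac12-\eta)d\log d/\log\log d$, then the proportion of reducible curves among them is at most $d^{-\eta d}$. In particular, $\bw$ lies on $(N^{d,\delta})^{1-o(1)}$ irreducible real curves of degree $d$ and genus $\binom{d-1}{2}-\delta$.

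(2) If $1\le\delta\le d^{2-\eta}$, then the proportion of those having an irreducible component with at least $(1-\theta)\delta$ nodes of its own tends to $1$ as $d\to\infty$, uniformly in $\delta$ and $\bw$.
\end{theorem}

Irreducibility is always meant over the complex numbers.

\section{Proof of Theorem \ref{trec}}\label{sproof}

Consider the unit sphere in the space of real forms defining curves of $L_{t+1}$. In its open hemisphere $F(z_{t+1})>0$, take the forms whose curves lie in $V_t$, have only hyperbolic nodes, and are nonsingular at $\bw$. The closure $G$ of this semialgebraic set is a finite graph lying over the real part of $\Gamma_t$. We include among its vertices all points on the equator $F(z_{t+1})=0$ and all points of types (2i)--(2iv) of Lemma \ref{ldeg}.

Along an edge of $G$ the signed diagram changes by an isotopy, so $\lambda_t$ is constant. Define the {\it contribution} of a vertex as the sum of $\lambda_t$ over the adjacent half-edges. The contributions of all vertices add up to zero.

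By Lemma \ref{ldeg}(1), the vertices on the equator are the normalized forms $\pm F_C$ with $C\in\cC_t$, and each has one adjacent half-edge. Together they give the right-hand side of Theorem \ref{trec}.

A real algebraic curve has an even number of half-branches at every point. Hence a vertex in the open hemisphere that is of none of the types (2i)--(2iv) contributes zero. We now treat these four types. In each case the nearby signed diagrams agree, up to isotopy, outside a small disc around the singular point that is being deformed or moved.

\subsection{Degeneration of type (2i)}

By Lemmas \ref{lsev}(1) and \ref{ldeg}(1), the curve $\Gamma_t$ has $t+1$ smooth branches at $C$. Along each of them one node is smoothed, with the smoothing parameter as a local coordinate, and the other nodes are kept. A branch gives half-edges of $G$ exactly when all the nodes kept are hyperbolic.

If all $t+1$ nodes are hyperbolic, then $C\in\cC_{t+1}$, and the vertex is a positive multiple of $F_C$. The half-edges give both smoothings of every crossing. By (\ref{eweight}), the contribution is $\ell_{t+1}(F_C)$. Every curve of $\cC_{t+1}$ occurs once in this way.

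Otherwise $t$ nodes are hyperbolic and the remaining one is real and solitary. There are two half-edges, and their diagrams differ by a small oval. The contribution is zero by Lemma \ref{lmoves}(1).

\subsection{Degeneration of type (2ii)}

On an adjacent half-edge, the cusp is replaced by one hyperbolic node, or the tacnode by two. In the real versal deformations, with local coordinates $u,v$, these curves are
$$v^2=u^2(u+\tau)\qquad\text{and}\qquad v^2=(u^2-\tau)^2,\qquad \tau>0\ .$$
The diagram has a curl or a bigon, so $\lambda_t=0$ by Lemma \ref{lmoves}(2).

\subsection{Degeneration of type (2iii)}

On nearby curves of $V_t$ the three branches of the triple point persist and cross pairwise. If there is an adjacent half-edge, then all three branches are real and the other nodes are hyperbolic. In that case every real half-branch of $\Gamma_t$ at $C$ is a half-edge of $G$, so their number is even. Their diagrams are isotopic or related by the move of Lemma \ref{lmoves}(3). The contribution is zero.

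\subsection{Degeneration of type (2iv)}

If there is an adjacent half-edge, then all nodes of $C$ are hyperbolic, and $p$ is a marked point. By Lemma \ref{ldeg}, after the condition at $p$ is dropped, the position of the node is a local coordinate system on the family. The condition that the curve contains $p$ then defines two transversal smooth branches of $\Gamma_t$, one for each branch of the node. On the four half-edges, $p$ lies on the four half-branches of the crossing. The contribution is zero by Lemma \ref{lmoves}(4).

Thus the vertices in the open hemisphere give the left-hand side of Theorem \ref{trec}.
\proofend

\section{Lower bounds}\label{sbounds}

In Sections \ref{sbox}--\ref{scount} we assume the hypotheses of Theorem \ref{tmain}. The constant $c$ will be taken small, and all constants implied by $O(\cdot)$ are absolute and independent of $c$. Note that $\delta\le r\le d^2$.

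\subsection{Boxes and a set of auxiliary points}\label{sbox}

A {\it box} in a finite product $\prod_p\Omega_p$ of finite sets is a nonempty subset $B=\prod_pB_p$. It {\it constrains} $p$ if $B_p\ne\Omega_p$. The following observation is the basis of \cite{ABHK}.

\begin{lemma}\label{lbox}
Choose subsets $\Lambda_p\subset\Omega_p$ of odd size uniformly and independently, and put $\Lambda=\prod_p\Lambda_p$. If a box $B$ constrains exactly $k$ coordinates, then $|\Lambda\cap B|$ is odd with probability $2^{-k}$.
\end{lemma}

{\bf Proof.} If $B_p\ne\Omega_p$, pick $u\in B_p$ and $v\notin B_p$. Symmetric difference with $\{u,v\}$ is an involution on odd subsets that changes the parity of $|\Lambda_p\cap B_p|$.
\proofend

Let $C\in\cC_t$. Cut its real part at the crossings. If there is a one-sided loop without crossings, it is unique; cut it too, at an unmarked point. We call the resulting open arcs the {\it edges} of $C$. There are at most $2t+1$ of them. Two-sided loops without crossings are not edges. After any crossings of $C$ are smoothed, every one-sided loop is a union of edges, up to the changes in the smoothing discs.

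Let $\cX$ be the family of all sets $\bw\cap E$, where $E$ is a union of edges of a single curve of $\cC_0\cup\dots\cup\cC_\delta$. By Lemma \ref{lupper},
$$|\cX|\le(\delta+1)(3d^2)^\delta\,2^{2\delta+1}\le d^{6\delta}\ .$$
Put $a=2\lceil8\delta\log_2d\rceil+4$. For small $c$ we have $a+2\le r$.

\begin{lemma}\label{laux}
There is a set $\cA$ of $a$ marked points such that $|\cA\cap X|\le a/2$ for every $X\in\cX$ with $|X|\le r/16$.
\end{lemma}

{\bf Proof.} Choose $\cA$ uniformly at random. For a given $X$, the probability of failure is at most $\binom a{a/2}16^{-a/2}\le2^{-a}$, and $|\cX|\,2^{-a}<1$.
\proofend

Fix such a set $\cA$, and let $\cW$ be the set of the other marked points.

\subsection{Expansion of the weights into boxes}\label{sexp}

Fix a subset $S=\{q_1,\dots,q_\delta\}$ of $\cW$, and put $\cR=\cW\setminus S$. Each element $\varphi$ of
$$\Phi=\{0,1,\dots,\delta\}^{\cA\cup\cR}$$
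defines disjoint probes $(q_s,A_s,R_s)$ by $A_s=\varphi^{-1}(s)\cap\cA$ and $R_s=\varphi^{-1}(s)\cap\cR$. All weights now become functions on $\Phi$.

\smallskip
{\it (1) Main terms and error terms.} Put $I_t=\sum_{C\in\cC_t}\ell_t(F_C)$, so that $I_0=1$. By Theorem \ref{trec} and Lemma \ref{lprobe}(1),
$$I_t+I_{t+1}=\sum_{C\in\cC_t}\Big[\big(1+\eps_{t+1}(F_C)\big)\big(\ell_t(F_C)+\ell_t(-F_C)\big)+\nu_{t+1}(F_C)\,\ell_t(-F_C)\Big]\ .$$
Replacing $F_C$ by $-F_C$ replaces $\kappa_s$ in (\ref{echain}) by $\kappa_s+\nu_s(D_{s-1})+\nu_s(D_s)$. So the bracket is a sum of at most $3\cdot8^tt!$ products of the following kind. For each $s\le t+1$ there is one factor, equal to $1$, $\eps_s(D)$ or $\nu_s(D)$, where $D$ depends on $s$ and is obtained by smoothing some crossings of $C$. At least one factor is of the form $\nu_s(D)$. We call these products {\it error terms}.

The {\it main terms} are the products $\kappa_1\cdots\kappa_\delta$, one for each curve of $\cC_\delta$ and each of its chains. Their sum is $I_\delta$. Summing over $t$ gives the identity
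\begin{equation}\label{eone}
1=\sum(\text{main terms})+\sum(\text{error terms})\qquad\text{on }\Phi\ .
\end{equation}
By Lemma \ref{lupper}, it has $d^{O(\delta)}$ terms.

\smallskip
{\it (2) Scans and records.} Fix $s$ and a signed diagram $D$. Let $p\in\{q_s\}\cup\cA$ lie on a loop $\alpha$. The {\it scan} from $p$ specifies the first point of $R_s$ in each direction along $\alpha$, or says that there is none. There are at most $r^2$ outcomes, and each defines a box in $\Phi$. The outcome determines whether $\alpha$ is rich, and it determines $h(p)$ if $\alpha$ is good.

If $\alpha$ is rich, the {\it scanned arc} is the closed arc through $p$ between these two points. Otherwise it is the whole loop $\alpha$. The box constrains every point of $\cR$ on the scanned arc.

The {\it record} of $(D,s)$ is the list of inspected points together with their scans. The records partition $\Phi$ into boxes. Indeed, besides the scans, a record imposes only the following conditions.
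\begin{itemize}
\item If $q_s$ is on a good loop, there is no condition on $\cA$.
\item If the inspection stops at a point $p\in\cA$ on a good loop, then $\varphi=s$ at the inspected points of $\cA$, and $\varphi\ne s$ at the other points of $\cA$ smaller than $p$.
\item If $\nu_s(D)=1$, then $\varphi=s$ at the inspected points of $\cA$, and $\varphi\ne s$ at all other points of $\cA$.
\end{itemize}

On a record, $\nu_s(D)$ is constant. The function $\eps_s(D)$ is a constant plus $\sum_\beta\sum_py_\beta(p)$, where $\beta$ runs over the rich one-sided loops and $p$ over the inspected points on bad loops. The summand for $\beta$ is determined by the two smallest points of $R_s\cap\beta$. Prescribing them is a box condition on the coordinates in $\cR$, and they determine $\beta$. So on a record, $\eps_s(D)$ is a sum of indicator functions of at most $r^2+1$ sub-boxes, with no new conditions on $\cA$.

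\smallskip
{\it (3) The expansion.} For each term of (\ref{eone}), partition $\Phi$ by the records of all pairs $(D,s)$ occurring in it. Discard the parts on which some factor of the term vanishes identically. On the other parts, expand the factors into boxes as above, multiply out, and discard empty intersections. We obtain
\begin{equation}\label{eboxes}
1=\sum_{B\ \text{main}}{\bf 1}_B+\sum_{B\ \text{error}}{\bf 1}_B\ ,
\end{equation}
where each box is labelled by the term and the records it came from.

In one term, each index $s$ occurs in at most two records. Each point of $\cA$ belongs to at most one $A_s$. So these records have at most $2(a+\delta)$ entries in all. An entry consists of a point, an outcome of its scan, and an indication of whether it ends its record. Hence there are at most $(2r^3+1)^{2(a+\delta)}$ parts for each term, and each part gives at most $(2r^2+2)^\delta$ boxes. The number of boxes in (\ref{eboxes}) is therefore at most $d^{Ka}$, for an absolute constant $K$.

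Put $m=\lceil Ka\log_2d\rceil+2$. Then $m=O(\delta\log^2d)$, and for small $c$
\begin{equation}\label{esmall}
m+a+\delta\le r/16\ .
\end{equation}
Call a box {\it light} if it constrains at most $m$ points of $\cR$.

\begin{lemma}\label{llight}
Some main box in (\ref{eboxes}) is light.
\end{lemma}

{\bf Proof.} Choose $\Lambda\subset\Phi$ as in Lemma \ref{lbox}, and call a box $B$ {\it odd} if $|\Lambda\cap B|$ is odd. Since $|\Lambda|$ is odd, summing (\ref{eboxes}) over $\Lambda$ shows that there is always an odd box. The probability that some box which is not light is odd is at most $d^{Ka}2^{-m}\le1/4$.

Let $B$ be a light error box. In each of its records, take the bad loops that contain an inspected point. Let $X$ be the set of all marked points on these loops. Then $X\in\cX$. These loops are scanned entirely, so $B$ constrains every point of $X\cap\cR$. By (\ref{esmall}) we have $|X|\le r/16$, and Lemma \ref{laux} gives $|\cA\setminus X|\ge a/2$.

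Let $B'$ be the projection of $B$ to the coordinates in $\cA\setminus X$. One of the records of $B$ has $\nu_s=1$, so $B'$ constrains all its coordinates. Every inspected point on a bad loop lies in $X$. Hence $B'$ is determined by $X$ and, for each $s$, by one of $a+2$ possibilities: there is no condition on $\cA$, or the inspection stops on a good loop at a given point of $\cA$, or $\nu_s=1$. So at most $|\cX|(a+2)^\delta\le d^{8\delta}$ different projections $B'$ occur.

If $B$ is odd, then $B'$ meets the corresponding projection of $\Lambda$ in an odd number of points. By Lemma \ref{lbox}, the probability that some light error box is odd is at most $d^{8\delta}2^{-a/2}\le1/4$. With probability at least $1/2$, every odd box is therefore a light main box.
\proofend

\subsection{Proof of Theorem \ref{tmain}}\label{scount}

Say that $C\in\cC_\delta$ {\it serves} a $\delta$-element set $S\subset\cW$ if the following holds. Every point of $S$ lies on an edge of $C$ and can be joined, along that edge, to one of its ends, in such a way that the union of the joining arcs contains at most $m$ points of $\cW\setminus S$.

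\begin{proposition}\label{pserve}
Every $\delta$-element set $S\subset\cW$ is served by some curve of $\cC_\delta$.
\end{proposition}

{\bf Proof.} Take a light main box $B$ for $S$, with its curve $C$ and its chain. We claim that, for each $s$, the arc scanned from $q_s$ in $D_s$ either passes through $x_s$ or is a bad loop.

Suppose not. Then the loop of $q_s$ in $D_s$ is good, and smoothing $x_s$ does not affect the scanned arc. If the loop is rich, the scan in $D_{s-1}$ is the same and selects the same side at $q_s$. If it is two-sided and not rich, it is also a loop of $D_{s-1}$, with the same colouring. In both cases $\eps_s(D_{s-1})=h(q_s)=\eps_s(D_s)$. So $\kappa_s$ vanishes on this part of $\Phi$, and the part was discarded. This proves the claim.

In either case of the claim, $q_s$ lies on an edge of $C$, and the scanned arc follows this edge from $q_s$ to one of its ends. All points of $\cR$ on the way are constrained by $B$. Since $B$ is light, $C$ serves $S$.
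\proofend

We now count the sets served by one curve $C$. Order the ends of its edges; there are at most $4\delta+2$. Given a served set $S$, take at each end the longest joining arc, if there is one. If the arcs from the two ends of an edge overlap, they cover the edge. We then replace them by one arc, from the first end to the last point of $S$ on the edge. The arcs are now disjoint, each ends at a point of $S$, and together they contain $S$ and at most $m$ other points of $\cW$.

Read the points of $\cW$ along these arcs in order, writing $1$ for a point of $S$ and $0$ for any other. The resulting word has $\delta$ ones and at most $m$ zeros, and it ends in a one. There are $\binom{m+\delta}{\delta}$ such words. The word and the numbers of ones on the separate arcs determine $S$, and these numbers can be chosen in at most $\binom{5\delta+1}{\delta}$ ways. Proposition \ref{pserve} gives
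$$H^{d,\delta}(\bw)\binom{5\delta+1}{\delta}\binom{m+\delta}{\delta}\ge\binom{r-a}{\delta}\ge\left(\frac r{2\delta}\right)^\delta\ .$$
Here $\binom{5\delta+1}{\delta}\le18^\delta$ and $\binom{m+\delta}{\delta}\le(3+3m/\delta)^\delta$. Since $m/\delta=O(\log^2d)$, the theorem follows after decreasing $c$.
\proofend

\subsection{Proof of Theorem \ref{tirr}}

In both parts, for large $d$, Theorem \ref{tmain} applies with $r=n\ge d^2/4$. It gives, with an absolute constant $c_1>0$,
\begin{equation}\label{elow}
H^{d,\delta}(\bw)\ge\binom{3d^2}{\delta}\left(\frac{c_1}{\log^2d}\right)^\delta\ .
\end{equation}

Consider a complex $\delta$-nodal curve $C_1\cup C_2$ through $\bw$, where $C_1$ and $C_2$ are possibly reducible, of degrees $d_1=e\le d/2$ and $d_2=d-e$, with $\delta_1$ and $\delta_2$ nodes. Then $\delta_1+\delta_2=\delta-e(d-e)$, and so $e\le2\delta/d$. By genericity, $C_i$ contains at most $d_i(d_i+3)/2-\delta_i$ points of $\bw$. These two numbers add up to $n$, so equality holds for both. For a given $\delta_1$, the points on $C_1$ can be chosen in at most $n^{e(e+3)/2}\le d^{e(e+3)}$ ways. By Lemma \ref{lupper} and Vandermonde's identity, the number of such curves with a given $e$ is at most
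$$d^{e(e+3)}\binom{3d^2}{\delta-e(d-e)}\le d^{e(e+3)}\left(\frac\delta{d^2}\right)^{e(d-e)}\binom{3d^2}{\delta}\ .$$
By (\ref{elow}), their proportion among the curves counted by $H^{d,\delta}(\bw)$ is at most
\begin{equation}\label{eprop}
d^{e(e+3)}\left(\frac\delta{d^2}\right)^{e(d-e)}\left(\frac{\log^2d}{c_1}\right)^\delta\ .
\end{equation}

In part (1), we have $\delta\le d\log d$ and $e\le2\log d$. The product of the first two factors of (\ref{eprop}) is at most $d^{-(1-o(1))ed}$. The third factor is at most $d^{(1-2\eta+o(1))d}$. The sum over $e\ge1$ is therefore at most $d^{-\eta d}$ for large $d$. The last assertion of (1) follows from Corollary \ref{cor}.

In part (2), every splitting as above has $e\le2d^{1-\eta}<d/4$ for large $d$. So every solution has an irreducible component of degree greater than $d/2$; otherwise some union of components would have degree between $d/4$ and $d/2$. Let $e$ be the degree of the rest of the curve. At most $ed$ nodes lie on the rest, so we need only exclude $ed>\theta\delta$. For large $d$, the product of the first two factors of (\ref{eprop}) is at most $d^{-\eta ed/2}$. The proportion of curves to be excluded is thus at most
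$$d\cdot d^{-\frac\eta2\max(d,\theta\delta)}\left(\frac{\log^2d}{c_1}\right)^\delta\ ,$$
which tends to zero uniformly in $\delta$.
\proofend

\end{document}
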